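\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Distribution of the eigenvector overlap for the GinSE]{Distribution of the eigenvector overlap for\\ the symplectic Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

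\begin{abstract}
We determine the law of the diagonal eigenvector overlap in the symplectic Ginibre ensemble, conditioned on its eigenvalue $x\in\C$ and on any number of further eigenvalues. For every matrix size, its moments of complex order $s$, $\re s<2$, are Pfaffians of one explicit kernel. The kernel comes from a first order differential operator that intertwines the skew-product of the overlap weight with the Gaussian one. Previously the law was known at $x=0$, and the kernel for the mean overlap at real $x$. We also obtain the mean off-diagonal overlap in closed form, and the limiting law of the diagonal overlap for all positions of $x$. In the bulk this law is a mixture of inverse gamma laws of shapes $2$, $3$ and $4$, with weights depending on the distance to the real axis. Away from the axis we recover the bulk and edge laws of the complex Ginibre ensemble, and the Chalker--Mehlig formula for the off-diagonal overlap.
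\end{abstract}

\maketitle

\section{Introduction}

The eigenvectors of a non-Hermitian matrix need not be orthogonal. Their overlaps measure this defect and govern the sensitivity of the eigenvalues to perturbations. For the complex Ginibre ensemble (GinUE), the mean overlaps were computed by Chalker and Mehlig \cite{CM98}. The law of the diagonal overlap was found by Bourgade and Dubach \cite{BD20} and by Fyodorov \cite{Fy18}. Akemann, Tribe, Tsareas and Zaboronski \cite{ATTZ20} showed that the mean overlaps conditioned on several eigenvalues are determinantal.

In the real and symplectic ensembles the real axis creates additional regimes. For the real ensemble, the law of the overlap of a real eigenvalue is given in \cite{Fy18}, and the mean overlap of a complex eigenvalue in \cite{WCF24}. Osman \cite{Os26} recently obtained the limiting law at complex bulk eigenvalues of real i.i.d.\ matrices; near the axis it is expressed through a group integral. Replica calculations of mean overlaps in ten rotationally invariant symmetry classes can be found in \cite{CXR26}.

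Less is known for the symplectic Ginibre ensemble (GinSE). Dubach \cite{Du21} found the law of the diagonal overlap of an eigenvalue conditioned to be $0$, and left other positions open. Akemann, F\"orster and Kieburg \cite{AFK20} expressed the mean overlaps as integrals over the eigenvalues, and argued heuristically that they match the GinUE in the complex bulk. The closest work to ours is that of Akemann, Byun and Noda \cite{ABN}. They showed that the mean diagonal overlap is Pfaffian. For a \emph{real} conditioning point they constructed the skew-kernel and derived its bulk and edge limits. Their construction does not reach complex points, where all eigenvalues lie almost surely. For the same reason it does not give the off-diagonal overlap.

In this paper we remove the restriction to real points and replace the mean by the full distribution. The observation behind this is that the weight attached to the $s$-th moment of the overlap is a mixture of Gaussians, whose skew-product is turned into the Gaussian one by the operator
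\begin{equation}\label{Bdef}
\cB=(z-x)(\partial_z-\bar x)-s .
\end{equation}
For $s=1$ and real $x$, this operator is visible in the auxiliary functions $\mathcal L_k$ of \cite{ABN}. Our results concern the Gaussian ensemble only, and for the off-diagonal overlap we compute only the mean.

\subsection{Preliminaries: eigenvalues and overlaps in the GinSE}

Let $A,B$ be $N\times N$ matrices with independent standard complex Gaussian entries, $\E|A_{jk}|^2=\E|B_{jk}|^2=1$, and let
\[
G=\begin{pmatrix}A&B\\-\bar B&\bar A\end{pmatrix}.
\]
The eigenvalues come in conjugate pairs and fill the disc of radius $\sqrt{2N}$. They are $\sqrt2$ times those of \cite{ABN}. Choose one eigenvalue from each pair at random and list them in random order as $z_1,\dots,z_N$. With respect to $dA=d^2z/\pi$, their joint density is $Z_N^{-1}\Delta_N\prod_je^{-|z_j|^2}$, where \cite{Gi65}
\[
\Delta_N=\prod_{j<l}|z_j-z_l|^2|z_j-\bar z_l|^2\prod_j|z_j-\bar z_j|^2,\qquad Z_N=N!\,2^NC_N,\qquad C_N=\prod_{j=0}^{N-1}(2j+1)! .
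\]
We write $R_{N,k}$ for the $k$-point correlation function.

For an antisymmetric kernel $K$, let $\Pf K[u_1,\dots,u_{2r}]$ be the Pfaffian of $(K(u_i,u_j))$. A primed entry $u'$ means that the kernel is differentiated in the corresponding variable before it is evaluated at $u$. For a weight with $\omega(\bar z)=\omega(z)$, put
\[
\langle f,g\rangle_\omega=\int_\C f(z)g(\bar z)(z-\bar z)\,\omega(z)\,dA(z),\qquad M_n^\omega=\big(\langle z^i,z^j\rangle_\omega\big)_{i,j=0}^{2n-1}.
\]
The skew-kernel of $\omega$ is $\kappa_n^\omega(z,w)=\sum_{i,j}z^i\big((M_n^\omega)^{-1}\big)_{ij}w^j$. We use the formula of Akemann and Basile \cite{AB07}, which for $r=0$ is de Bruijn's formula:
\begin{equation}\label{AB}
\int_{\C^n}\Delta_n\prod_{l=1}^n\Big(\omega(z_l)\prod_{i=1}^{2r}(u_i-z_l)(u_i-\bar z_l)\,dA(z_l)\Big)=n!\,2^n\Pf M^\omega_{n+r}\,\frac{\Pf\kappa^\omega_{n+r}[u_1,\dots,u_{2r}]}{\prod_{i<j}(u_i-u_j)} .
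\end{equation}

Let $e_n(z)=\sum_{j\le n}z^j/j!$ and $E_n(z)=e_{n-1}(z^2/2)$. For the Gaussian weight $\mathrm g(z)=e^{-|z|^2}$ we have $\Pf M_n^{\rm g}=C_n$, and the skew-kernel is \cite{Ka02}
\begin{equation}\label{kappa}
\kappa_n(z,w)=\sum_{j=0}^{n-1}\frac{z^{2j+1}E_{j+1}(w)-w^{2j+1}E_{j+1}(z)}{(2j+1)!!}.
\end{equation}
In particular $R_{N,1}(z)=\frac12(\bar z-z)e^{-|z|^2}\kappa_N(z,\bar z)$. Termwise differentiation gives the equation of \cite{ABK22},
\begin{equation}\label{ODE}
(\partial_z-z)\kappa_n(z,w)=e_{2n-1}(zw)-\frac{z^{2n}}{(2n-1)!!}E_n(w).
\end{equation}

We turn to the eigenvectors. If $\Pi_j$ is the rank one spectral projection of $z_j$, the overlaps are $\cO_{j,k}=\operatorname{Tr}(\Pi_j\Pi_k^*)$. Given all eigenvalues, the Schur decomposition yields \cite[Theorem 3.4]{Du21}
\begin{equation}\label{Dubach}
\cO_{1,1}\overset{d}{=}\prod_{l=2}^N\Big(1+\frac{X_l}{|z_l-z_1|^2}+\frac{Y_l}{|z_l-\bar z_1|^2}\Big),
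\end{equation}
where the $X_l,Y_l$ are independent exponential variables of mean one. It also yields \cite{AFK20}
\begin{equation}\label{AFK}
\E[\cO_{1,2}\mid z_1,\dots,z_N]=\frac{-1}{|z_1-z_2|^2}\prod_{l=3}^N\Big(1+\frac1{(z_l-z_1)(\bar z_l-\bar z_2)}+\frac1{(z_l-\bar z_2)(\bar z_l-z_1)}\Big).
\end{equation}
Our objects of study are
\[
D_s^{(N,k)}=R_{N,k}(z_1,\dots,z_k)\,\E[\cO_{1,1}^s\mid z_1,\dots,z_k],\qquad D_{1,2}^{(N,k)}=R_{N,k}(z_1,\dots,z_k)\,\E[\cO_{1,2}\mid z_1,\dots,z_k].
\]
As a function of $s$, the first determines the joint law of $\cO_{1,1}$ and $z_1,\dots,z_k$. Conditioning on a real $z_1$ is defined by continuity, that is, by cancelling the factor $|z_1-\bar z_1|^2$ in the density.

\section{Main results}

\subsection{Integrable structure of overlaps}

For parameters $x,y,s,\theta\in\C$, let $P(z)=(z-x)(z-y)$ and $p(z)=P(z)-s$, and define
\begin{align}
\cK_N(z,w)&=p(z)p(w)\kappa_N(z,w)-s(z-w)e_{2N}(zw)+\theta\,T_N(z,w),\label{Kdef}\\
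T_N(z,w)&=\frac{z^{2N+1}g_N(w)-w^{2N+1}g_N(z)}{(2N-1)!!},\qquad g_N(z)=p(z)E_N(z)+\frac{(xy-s)z^{2N}}{(2N)!!}.\notag
\end{align}
Since $T_N$ has rank two, every Pfaffian of $\cK_N$ is an affine function of $\theta$. For $y=\bar x$ we also define the weight
\[
w_s(z)=e^{-|z|^2}W_s(z),\qquad W_s(z)=\int_0^\infty\!\!\int_0^\infty(1+X+Y)^se^{-X|z-x|^2-Y|z-\bar x|^2}\,dX\,dY,
\]
and the confluent hypergeometric integrals
\[
I_N(s)=\int_0^1\tau^{-s-1}(1-\tau)^{2N+1}e^{|x|^2\tau}d\tau,\qquad \widetilde I_N(s)=\int_0^1\tau^{-s}(1-\tau)^{2N}e^{|x|^2\tau}d\tau .
\]
These are continued meromorphically from $\re s<0$.

\begin{thm}[\textbf{Pfaffian structure of all moments of the diagonal overlap}]\label{T_Pf}
Let $1\le k\le N$, $x=z_1\notin\R$, $y=\bar x$ and $z_2,\dots,z_k\notin\{x,y\}$. For $\re s<2$, with $\theta=\widetilde I_N(s)/I_N(s)$,
\begin{equation}\label{main}
D_s^{(N,k)}=\frac{e^{-2|x|^2}I_N(s)}{2|x-y|^2}\,\Pf\cK_N[x,x',y,y',z_2,\bar z_2,\dots,z_k,\bar z_k]\prod_{j=2}^k\frac{\bar z_j-z_j}2\,w_s(z_j).
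\end{equation}
The singularities of the right-hand side in $\re s<2$ are removable.
\end{thm}

For $k=1$ this Mellin transform can be inverted in closed form. Write $\Pf\cK_N[x,x',y,y']=a(s)+\theta\,b(s)$. By \eqref{Kdef}, $a$ and $b$ are explicit polynomials in $s$ of degrees at most $4$ and $3$.

\begin{thm}[\textbf{Law of the diagonal overlap at finite $N$}]\label{T_law}
Let $N\ge2$, $x\in\C$ and $y=\bar x$. Given $z_1=x$, the variable $\tau=1/\cO_{1,1}$ has on $(0,1)$ the density
\begin{equation}\label{density}
\frac{e^{-|x|^2}}{(x-y)^3\kappa_N(x,y)}\,\frac1\tau\Big(a(\tau\partial_\tau)\big[(1-\tau)^{2N+1}e^{|x|^2\tau}\big]+b(\tau\partial_\tau)\big[\tau(1-\tau)^{2N}e^{|x|^2\tau}\big]\Big),
\end{equation}
where a limit is taken if $x$ is real. It equals $(1-\tau)^{2N-3}e^{|x|^2\tau}$ times a polynomial of degree at most $7$.
\end{thm}

At $s=1$ the Pfaffian becomes smaller, and $x,y$ may be treated as independent. Let $\cK_N^{x,y}$ be the kernel \eqref{Kdef} with $s=1$ and $\theta=-1/(2N+1-xy)$. Let
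\[
w^{x,y}(z)=\frac{e^{-|z|^2}}{P(z)P(\bar z)}\Big(1+\frac1{(z-x)(\bar z-y)}+\frac1{(z-y)(\bar z-x)}\Big),
\]
so that $w^{x,\bar x}=w_1$.

\begin{thm}[\textbf{Mean diagonal and off-diagonal overlaps}]\label{T_mean}
Let $z_1,\bar z_1,\dots,z_k,\bar z_k$ be distinct. Then
\begin{align}
D_1^{(N,k)}&=\frac{(2N+1-|z_1|^2)e^{-|z_1|^2}}{2(\bar z_1-z_1)}\Pf\cK_N^{z_1,\bar z_1}[z_1,\bar z_1,\dots,z_k,\bar z_k]\prod_{j=2}^k\frac{\bar z_j-z_j}2\,w^{z_1,\bar z_1}(z_j),\label{D11}\\
D_{1,2}^{(N,k)}&=\frac{(2N+1-z_1\bar z_2)e^{-|z_1|^2-|z_2|^2}}{4|z_1-z_2|^4(z_1-\bar z_2)^2}\notag\\
&\qquad\times\Pf\cK_N^{z_1,\bar z_2}[z_1,\bar z_2,z_2,\bar z_1,z_3,\bar z_3,\dots,z_k,\bar z_k]\prod_{j=3}^k\frac{\bar z_j-z_j}2\,w^{z_1,\bar z_2}(z_j).\label{D12}
\end{align}
In particular,
\[
\E[\cO_{1,1}\mid z_1=x]=(2N+1-|x|^2)\,\frac{\cK_N^{x,\bar x}(x,\bar x)}{(x-\bar x)^2\kappa_N(x,\bar x)} .
\]
The singularities at $xy=2N+1$ are removable.
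\end{thm}

The overlap between $z_1$ and $\bar z_2$ is obtained from \eqref{D12} by conjugating $z_2$.

\subsection{Planar skew-orthogonal polynomials}

Let $V$ be the space of polynomials of degree at most $m=2N+1$, and let $f_m$ be the coefficient of $z^m$ in $f$. The operator \eqref{Bdef} raises the degree by one. We truncate it to $V$ by
\begin{equation}\label{Btilde}
\tB f=\cB f+f_m\,(\bar xz^{m+1}-\mu z^m),\qquad \mu=|x|^2-s-m\theta,\qquad\theta=\widetilde I_N(s)/I_N(s).
\end{equation}

\begin{thm}[\textbf{Intertwining with the Gaussian skew-product}]\label{T_int}
Let $s<0$, $x\notin\R$ and $y=\bar x$. Then $\tB$ is a bijection of $V$, and
\[
\langle\tB f,\tB g\rangle_{w_s}=\langle f,g\rangle_{\rm g}\qquad(f,g\in V).
\]
Thus $\tB$ maps the Gaussian skew-orthogonal polynomials to a skew-orthogonal basis for $w_s$. Moreover,
\[
\kappa_{N+1}^{w_s}=\cK_N,\qquad \Pf M_{N+1}^{w_s}=C_Ne^{-|x|^2}I_N(s).
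\]
\end{thm}

After rescaling and symmetrisation under $z\mapsto\bar z$, the overlap weight of \cite{ABN} becomes a multiple of
\[
\omega^{\rm(over)}(z)=|P(z)|^4w_1(z)=\big(|z-x|^2|z-\bar x|^2+|z-x|^2+|z-\bar x|^2\big)e^{-|z|^2}.
\]
Its skew-kernel was obtained there for real $x$.

\begin{cor}[\textbf{Skew-kernel of the overlap weight}]\label{C_over}
For $N\ge2$, $x\notin\R$ and $y=\bar x$,
\[
\kappa_{N-1}^{\rm(over)}(z,w)=\frac{\Pf\cK_N^{x,y}[x,y,z,w]}{P(z)^2P(w)^2\,\cK_N^{x,y}(x,y)} .
\]
\end{cor}

The coefficients of the two highest powers of $w$ give, up to normalisation, the skew-orthogonal polynomials of degrees $2N-4$ and $2N-3$ for $\omega^{\rm(over)}$.

\subsection{Bulk and edge scaling limits}

Let the conditioning point $x=x_N$ depend on $N$. After passing to a subsequence, we may assume that
\[
\delta_N=\frac{|x|^2-2N}{\sqrt{2N}}\to\delta\in[-\infty,\infty],\qquad 2|\im x|\to v\in[0,\infty].
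\]
We call $\delta=-\infty$ the \emph{bulk} and $\delta\in\R$ the \emph{edge}. Thus the bulk includes all mesoscopic distances from the boundary. Put
\[
\begin{array}{lll}
\lambda_N=2N-|x|^2,\quad& J(s)=\Gamma(-s)&\text{in the bulk},\\[3pt]
\lambda_N=\sqrt{2N},& J(s)=\int_0^\infty\sigma^{-s-1}e^{\delta\sigma-\sigma^2/2}\,d\sigma\quad&\text{at the edge},
\end{array}
\]
where $J$ is continued meromorphically.

Let $\varphi(t)=e^{-t^2/2}/\sqrt{2\pi}$ and $\Phi(t)=\frac12\operatorname{erfc}(t/\sqrt2)$. For parameters $\chi,s,\vartheta$, write $\mathsf p(\zeta)=(\zeta-\chi)(\zeta-\bar\chi)-s$ and define
\begin{align*}
\sk(\zeta,\eta)&=\int_\eta^\zeta\Big(e^{-(t-\eta)^2/2}\Phi(t+\eta)-\tfrac1{\sqrt2}e^{-t^2}\Phi(\sqrt2\eta)\Big)dt,\\
\sK_{\rm b}(\zeta,\eta)&=\mathsf p(\zeta)\mathsf p(\eta)\int_0^{\zeta-\eta}e^{-t^2/2}dt-s(\zeta-\eta)e^{-(\zeta-\eta)^2/2},\\
\sK_{\rm e}(\zeta,\eta)&=\mathsf p(\zeta)\mathsf p(\eta)\sk(\zeta,\eta)+(\zeta-\eta)e^{-(\zeta-\eta)^2/2}\big(\vartheta\varphi(\zeta+\eta)-s\Phi(\zeta+\eta)\big)\\
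&\quad+\tfrac{\vartheta}{\sqrt2}\big(e^{-\zeta^2}\mathsf p(\eta)\Phi(\sqrt2\eta)-e^{-\eta^2}\mathsf p(\zeta)\Phi(\sqrt2\zeta)\big),\\
\sL_{\rm b}(\zeta,\eta)&=(\zeta\eta-s)e^{\zeta\eta},\\
\sL_{\rm e}(\zeta,\eta)&=\big((\zeta\eta-s)\Phi(\delta+\zeta+\eta)+\vartheta\varphi(\delta+\zeta+\eta)\big)e^{\zeta\eta}.
\end{align*}
We drop the subscript when a statement holds in both regimes. In the next two theorems $\vartheta=J(s-1)/J(s)$. Finally, $\gamma_\nu$ denotes a gamma variable of shape $\nu$ and scale one.

\begin{thm}[\textbf{Limiting laws of the diagonal overlap}]\label{T_lim}
Condition on $z_1=x$. If $\delta<\infty$, then $\lambda_N/\cO_{1,1}$ converges in law to a positive variable $\sigma$, and $\E(\cO_{1,1}/\lambda_N)^s\to\E\,\sigma^{-s}$ for $\re s<2$.
\begin{enumerate}
\item[(i)] In the bulk, $\sigma$ has the law of $\gamma_\nu$ with probability $\pi_\nu$, for $\nu=2,3,4$. With $\rho=ve^{-v^2/2}\int_0^ve^{t^2/2}dt$,
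\[
\pi_2=\frac{v^2(2-\rho)-2(1-e^{-v^2})}{v^2\rho},\qquad \pi_4=\frac{6(\rho-1+e^{-v^2})}{v^2\rho},\qquad \pi_3=1-\pi_2-\pi_4 .
\]
In particular $\E\,\sigma^{-1}=\rho^{-1}-v^{-2}$. The cases $v=0$ and $v=\infty$ are the limits $\pi_4=1$ and $\pi_2=1$.
\item[(ii)] At the edge with $v<\infty$, put $\chi=(\delta+iv)/2$. Then, with a limit taken if $v=0$,
\[
\E\,\sigma^{-s}=e^{-v^2/2}J(s)\,\frac{\Pf\sK_{\rm e}[\chi,\chi',\bar\chi,\bar\chi']}{(\chi-\bar\chi)^3\,\sk(\chi,\bar\chi)} .
\]
\item[(iii)] At the edge with $v=\infty$, put $\Phi=\Phi(\delta)$, $\varphi=\varphi(\delta)$ and $q=\delta-\sigma$. Then $\sigma$ has the density
\[
\Phi^{-1}\sigma e^{\delta\sigma-\sigma^2/2}\Big((q^2-1)\Phi^2-q\varphi\Phi+(2+\sigma q)(\varphi^2-\delta\varphi\Phi)\Big).
\]
\end{enumerate}
If $\delta=+\infty$, then $(1-2N/|x|^2)\,\cO_{1,1}\to1$ in probability.
\end{thm}

The case $s=1$, $v=0$ of (i) and (ii) contains \cite[Theorem 2.7]{ABN}. For instance, at $x=p\sqrt{2N}$ with $-1<p<1$, the mean overlap is asymptotic to $\lambda_N/3=\frac23N(1-p^2)$. The law $\gamma_4$, found at the origin in \cite{Du21}, holds along the whole real bulk. For $v=\infty$, the laws in (i) and (iii) are those of a GinUE matrix of size $2N$ \cite{BD20,Fy18}. Since $\pi_2\sim v^4/60$ as $v\to0$, the cubic tail of the GinUE overlap density appears as soon as $x$ leaves the axis.

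\begin{thm}[\textbf{Scaling limits of the joint correlation functions}]\label{T_corr}
Let $x=z_1$ be in the bulk or at the edge. The following limits hold locally uniformly in $\re s<2$ and in the variables $\zeta_j$.
\begin{enumerate}
\item[(a)] Let $z_j=a_N+\zeta_j$ and $\chi=\zeta_1$, with $\zeta_j\ne\chi,\bar\chi$ for $j\ge2$. Here $a_N\in\R$ in the bulk, while $a_N=\sqrt{2N}$ and $\delta=2\re\chi$ at the edge. Then, real $\chi$ included,
\begin{align*}
\frac{\lambda_N^{-s}D_s^{(N,k)}}{|x-\bar x|^2}&\to\frac{J(s)e^{-4(\im\chi)^2}}{2(\chi-\bar\chi)^4}\Pf\sK[\chi,\chi',\bar\chi,\bar\chi',\zeta_2,\bar\zeta_2,\dots,\zeta_k,\bar\zeta_k]\\
&\qquad\times\prod_{j=2}^k\frac{\bar\zeta_j-\zeta_j}2e^{-2(\im\zeta_j)^2}W_s(\zeta_j),
\end{align*}
where $W_s$ is taken with $\chi$ in place of $x$.
\item[(b)] Let $v=\infty$ and $z_j=x+\zeta_jx/|x|$, with $\zeta_j\ne0$ for $j\ge2$. Then
\[
\lambda_N^{-s}D_s^{(N,k)}\to2^{-k}J(s)\det\sL\,\prod_{j=2}^k\int_1^\infty t^se^{-t|\zeta_j|^2}dt .
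\]
The rows of the determinant are indexed by $0,0',\zeta_2,\dots,\zeta_k$ and its columns by $0,0',\bar\zeta_2,\dots,\bar\zeta_k$.
\end{enumerate}
\end{thm}

For $s=1$ and real $\chi$, part (a) describes the point processes of \cite[Theorem 2.8]{ABN}.

\begin{thm}[\textbf{Asymptotics of the mean off-diagonal overlap}]\label{T_off}
\leavevmode
\begin{enumerate}
\item[(a)] In the scaling of Theorem \ref{T_corr}(a), with $\zeta_1,\bar\zeta_1,\zeta_2,\bar\zeta_2$ distinct,
\[
\lambda_N^{-1}D_{1,2}^{(N,2)}\to c\,\frac{e^{-2(\im\zeta_1)^2-2(\im\zeta_2)^2}}{4|\zeta_1-\zeta_2|^4(\zeta_1-\bar\zeta_2)^2}\Pf\sK[\zeta_1,\bar\zeta_2,\zeta_2,\bar\zeta_1].
\]
Here $\sK$ is formed with $s=1$ and $\mathsf p(\zeta)=(\zeta-\zeta_1)(\zeta-\bar\zeta_2)-1$. In the bulk $c=1$. At the edge $c=-(\zeta_1+\bar\zeta_2)$ and $\vartheta=-1/c$, with a removable singularity at $c=0$.
\item[(b)] Fix $\epsilon>0$. Uniformly for $z_1\ne z_2$ with $|z_j|\le(1-\epsilon)\sqrt{2N}$ and $\im z_j\ge\epsilon\sqrt N$,
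\[
D_{1,2}^{(N,2)}=-\frac{2N-z_1\bar z_2}{4|z_1-z_2|^4}\Big(1-(1+|z_1-z_2|^2)e^{-|z_1-z_2|^2}+O(N^{-1/2})\Big).
\]
\end{enumerate}
\end{thm}

Part (b) is the Chalker--Mehlig formula at microscopic, mesoscopic and macroscopic separations. The factor $1/4$ comes from choosing one eigenvalue in each pair. At macroscopic separations this proves the prediction of \cite{AFK20}.

Section \ref{S_origin} explains the mechanism at $x=0$. Section \ref{S_finite} proves the finite-$N$ results, and Section \ref{S_asym} proves Theorems \ref{T_lim}--\ref{T_off}.

\section{Conditioning at the origin}\label{S_origin}

At $x=0$ the weight $w_s(z)=\int_0^\infty t(1+t)^se^{-(1+t)|z|^2}dt$ is radial. For $s<0$ its Gram matrix is therefore tridiagonal, with
\[
\langle z^j,z^{j+1}\rangle_{w_s}=(j+1)!\int_0^\infty t(1+t)^{s-j-2}dt=\frac{(j+1)!}{(j-s)(j+1-s)} .
\]
The numerator is $\langle z^j,z^{j+1}\rangle_{\rm g}$, and $\cB z^j=(j-s)z^j$. Hence $\langle\cB f,\cB g\rangle_{w_s}=\langle f,g\rangle_{\rm g}$, and no truncation is needed.

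By \eqref{Dubach}, $\E[\cO_{1,1}^s\mid z_1=0]$ is proportional to the partition function of $N-1$ points with weight $|z|^8w_s(z)$. Formula \eqref{AB} with $r=0$ then gives
\[
\E[\cO_{1,1}^s\mid z_1=0]=\prod_{j=4}^{2N+1}\frac j{j-s}.
\]
So $1/\cO_{1,1}$ has the beta law with parameters $(4,2N-2)$, in agreement with \cite{Du21}. For $x\ne0$ the operator $\cB$ is tridiagonal rather than diagonal, and the main additional step is to truncate it correctly.

\section{Finite-$N$ analysis}\label{S_finite}

\subsection{The intertwining relation}

Let $s<0$, $x\notin\R$ and $y=\bar x$. On polynomials, consider the bilinear forms
\[
(f,g)=\int f(z)g(\bar z)e^{-|z|^2}dA,\qquad H(f,g)=\int_0^\infty(1+t)^s\int f(z)g(\bar z)e^{-|z|^2-t|z-x|^2}dA\,dt .
\]
The first form is symmetric, and $z$ and $\partial_z$ are transposes of each other with respect to it. Hence $\langle f,g\rangle_{\rm g}=((z-\partial_z)f,g)$. The transpose of $\cB$ is $\cB^t=(z-y)(\partial_z-x)-s$, and
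\begin{equation}\label{BBt}
\cB-\cB^t=(x-y)(z-\partial_z).
\end{equation}
Completing the square and putting $\tau=1/(1+t)$, we find
\begin{equation}\label{Htau}
H(f,g)=e^{-xy}\int_0^1\tau^{-s-1}e^{xy\tau}\,\E\big[f\big((1-\tau)x+\sqrt\tau\,\xi\big)\,g\big((1-\tau)y+\sqrt\tau\,\bar\xi\big)\big]d\tau,
\end{equation}
where $\xi$ is a standard complex Gaussian variable.

\begin{lem}\label{L_H}
For all polynomials $f,g$,
\[
\langle f,g\rangle_{w_s}=\frac{H(g,f)-H(f,g)}{x-y},\qquad H(\cB f,g)=(f,g)=H(f,\cB^tg).
\]
\end{lem}

\begin{proof}
We have $|z-x|^2-|z-y|^2=(x-y)(z-\bar z)$. Integrating over $X$ at fixed $X+Y=t$ therefore gives
\[
(x-y)(z-\bar z)W_s(z)=\int_0^\infty(1+t)^s\big(e^{-t|z-y|^2}-e^{-t|z-x|^2}\big)dt .
\]
The first identity follows after substituting $z\mapsto\bar z$ in the first term.

Next, let $U_t=e^{-|z|^2-t|z-x|^2}$. Integration by parts in $z$ gives
\[
\int(\cB f)(z)g(\bar z)U_t\,dA=\int f(z)g(\bar z)\big((1+t)|z-x|^2-1-s\big)U_t\,dA .
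\]
After multiplication by $(1+t)^s$, the right-hand side equals $-\partial_t\big[(1+t)^{s+1}\int f(z)g(\bar z)U_t\,dA\big]$. The bracket is $(f,g)$ at $t=0$ and is $O(t^s)$ as $t\to\infty$. Thus $H(\cB f,g)=(f,g)$. Integrating by parts in $\bar z$ instead gives the last identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_int}]
\emph{Step 1: the truncation.} Let $h=yz^{m+1}-\mu z^m$. By \eqref{Htau},
\begin{align*}
H(h,1)&=x^me^{-xy}\int_0^1\tau^{-s-1}(1-\tau)^me^{xy\tau}\big(xy(1-\tau)-\mu\big)d\tau\\
&=x^me^{-xy}\Big(m\theta I_N(s)-\int_0^1(1-\tau)^m\partial_\tau\big(\tau^{-s}e^{xy\tau}\big)d\tau\Big)=0,
\end{align*}
because the last integral equals $m\widetilde I_N(s)$. For $j<m$, Lemma \ref{L_H} gives $H(h,\cB^tz^j)=(h,z^j)=0$. As $x\ne0$, the polynomials $1,\cB^t1,\dots,\cB^tz^{m-1}$ span $V$. Hence $H(h,\cdot)$ vanishes on $V$, and
\begin{equation}\label{HB}
H(\tB f,g)=(f,g)\qquad(f,g\in V).
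\end{equation}
In particular $\tB$ is injective. Also $(\tB f,g)=(\cB f,g)-\mu\,m!\,f_mg_m$, and the last term is symmetric in $f,g$. By Lemma \ref{L_H}, \eqref{HB} and \eqref{BBt},
\[
\langle\tB f,\tB g\rangle_{w_s}=\frac{(g,\tB f)-(f,\tB g)}{x-y}=\frac{((\cB-\cB^t)f,g)}{x-y}=\langle f,g\rangle_{\rm g}.
\]
It follows that $\Pf M^{w_s}_{N+1}=C_{N+1}/\det\tB$ and $\kappa^{w_s}_{N+1}=\tB_z\tB_w\kappa_{N+1}$.

\emph{Step 2: the determinant.} In the monomial basis $\tB$ is tridiagonal, and the coefficient of $z^{j-1}$ in $\tB z^j$ is $-jx$. Cramer's rule gives $(\tB^{-1}z^m)(0)=m!\,x^m/\det\tB$. By \eqref{HB} and \eqref{Htau}, the same number equals $H(z^m,1)=x^me^{-xy}I_N(s)$. Since $C_{N+1}=m!\,C_N$, we obtain $\Pf M^{w_s}_{N+1}=C_Ne^{-xy}I_N(s)$.

\emph{Step 3: the kernel.} Let $S$ be the truncated shift on $V$, so that $Sz^j=z^{j+1}$ for $j<m$ and $Sz^m=0$. Let $\Pi f=f_mz^m$ and $L=S-\partial$. Then
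\[
\tB=(S-x)(\partial-y)-s-\mu\Pi=\mathcal A-(S-x)L,\qquad \mathcal A=p(S)-\mu\Pi .
\]
Write $e=e_m(zw)$. By \eqref{ODE} and antisymmetry, $L_z\kappa_{N+1}=-e$ and $L_w\kappa_{N+1}=e$. Also $L_ze=(S_z-S_w)e$. Therefore
\[
\tB_z\tB_w\kappa_{N+1}=\mathcal A_z\mathcal A_w\kappa_{N+1}+\big[\mathcal A_w(S_z-x)-\mathcal A_z(S_w-x)+(S_z-x)(S_w-x)(S_z-S_w)\big]e .
\]
The terms containing $\mu$ in the bracket cancel, since $\Pi_w(S_z-x)e=-x(zw)^m/m!=\Pi_z(S_w-x)e$. The cubic terms cancel too, since
\[
P(w)(z-x)-P(z)(w-x)+(z-x)(w-x)(z-w)=0 .
\]
What remains of the bracket is $-s(S_z-S_w)e=-s(z-w)e_{2N}(zw)$.

Finally, by \eqref{kappa},
\[
\kappa_{N+1}=\kappa_N+\frac{z^mE_{N+1}(w)-w^mE_{N+1}(z)}{m!!}.
\]
On polynomials of degree at most $m-2$, the operator $\mathcal A$ is multiplication by $p$. Further, $\mathcal Az^m=m\theta z^m$, and $\mathcal AE_{N+1}-g_N$ is a multiple of $z^m$. Hence $\mathcal A_z\mathcal A_w\kappa_{N+1}=p(z)p(w)\kappa_N+\theta T_N$, which proves $\kappa^{w_s}_{N+1}=\cK_N$.
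\end{proof}

\subsection{Moments and law of the diagonal overlap}

For $\mathbf u=(u_1,\dots,u_{2r})$, let $F_n(\mathbf u)$ be the left-hand side of \eqref{AB} with the weight $\omega(z)=P(z)^2P(\bar z)^2w_s(z)$. For $\re s\ge0$ this weight is $O(|z-x|^{2-2\re s})$ near $x$, and similarly near $y$. So $F_n$ is analytic in $\re s<2$.

\begin{proof}[Proof of Theorem \ref{T_Pf}]
Let $s<0$ and $n+r=N-1$. Apply \eqref{AB} to the weight $w_s$ and $2r+4$ points, and let the first four points tend to $x,x,y,y$. By Theorem \ref{T_int},
\begin{equation}\label{Fn}
F_n(\mathbf u)=n!\,2^nC_N\,\frac{e^{-xy}I_N(s)\Pf\cK_N[x,x',y,y',\mathbf u]}{(x-y)^4\prod_iP(u_i)^2\prod_{i<j}(u_i-u_j)} .
\end{equation}
This extends to $\re s<2$ by analytic continuation.

Rescaling $X$ and $Y$ shows that
\[
\E\Big(1+\frac X{|z-x|^2}+\frac Y{|z-y|^2}\Big)^s=|P(z)|^2W_s(z).
\]
Take $\mathbf u=(z_2,\bar z_2,\dots,z_k,\bar z_k)$. Then \eqref{Dubach} gives
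\begin{equation}\label{DF}
D_s^{(N,k)}=\frac{N!\,|x-y|^2e^{-xy}}{(N-k)!\,Z_N}\,\Delta_{k-1}(z_2,\dots,z_k)\,F_{N-k}(\mathbf u)\prod_{j=2}^k|P(z_j)|^4w_s(z_j).
\end{equation}
For this choice of $\mathbf u$ we have $\Delta_{k-1}=\prod_{i<j}(u_i-u_j)\prod_{j\ge2}(\bar z_j-z_j)$. Inserting \eqref{Fn} yields \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_law}]
For $x\notin\R$, division of \eqref{main} by $R_{N,1}(x)$ gives
\[
\E[\tau^{-s}\mid z_1=x]=\frac{e^{-|x|^2}}{(x-y)^3\kappa_N(x,y)}\big(a(s)I_N(s)+b(s)\widetilde I_N(s)\big).
\]
If $s<0$ and $f$ is smooth with $f(1)=0$, then
\[
\int_0^1\tau^{-s-1}(\tau\partial_\tau f)\,d\tau=s\int_0^1\tau^{-s-1}f\,d\tau .
\]
For $N\ge2$, the two functions in square brackets in \eqref{density} vanish at $\tau=1$ to order at least $4$, so this rule can be iterated. Thus \eqref{density} has the same moments of all positive orders as $\tau\in(0,1]$, and it is the density of $\tau$.

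Carrying out the differentiations gives $\tau^{-1}(1-\tau)^{2N-3}e^{|x|^2\tau}$ times a polynomial of degree at most $8$. This polynomial vanishes at $0$ because the density is integrable. The case of real $x$ follows by continuity, since $a$ and $b$ are divisible by $(x-y)^4$ and $\kappa_N(x,y)/(x-y)>0$ by \eqref{AB}.
\end{proof}

\subsection{Mean diagonal and off-diagonal overlaps}

Define the functionals
\[
\ell_x(f)=f'(x)-yf(x),\qquad \ell_y(f)=f'(y)-xf(y).
\]
They may replace the rows and columns $x'$ and $y'$ in our Pfaffians without changing their values.

\begin{proof}[Proof of Theorem \ref{T_mean} and Corollary \ref{C_over}]
First let $y=\bar x\ne x$ and $xy\ne m$. Expanding the integrands at $\tau=0$, we find as $s\to1$
\[
I_N(s)=\frac{m-xy}{s-1}+O(1),\qquad\widetilde I_N(s)=\frac1{1-s}+O(1).
\]
So $\theta$ is analytic at $s=1$, with value $-1/(m-xy)$. The coefficient matrix $C$ of $\cK_N$ is therefore analytic there as well.

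In \eqref{Htau}, the coefficient of $\tau$ in $e^{xy\tau}\E[\cdots]$ is $\ell_x(f)\ell_y(g)$. We regard $\ell_x,\ell_y$ as linearly independent column vectors. By Lemma \ref{L_H}, the meromorphic continuation $M$ of $M_{N+1}^{w_s}$ satisfies
\[
M=\frac{e^{-xy}}{(1-s)(x-y)}\big(\ell_y\ell_x^t-\ell_x\ell_y^t\big)+O(1).
\]
Since $CM$ is the identity, both $C\ell_x$ and $C\ell_y$ are $O(s-1)$. The relation $\ell_x^tCM=\ell_x^t$ then gives
\[
\ell_x^tC\ell_y=(1-s)(x-y)e^{xy}+O((s-1)^2).
\]
In $\Pf\cK_N[x,\ell_x,y,\ell_y,\mathbf u]$, the terms that pair $\ell_x$ with $\ell_y$ sum to $-\ell_x^tC\ell_y\Pf\cK_N[x,y,\mathbf u]$. All other terms are $O((s-1)^2)$. Letting $s\to1$ in \eqref{Fn}, we obtain
\begin{equation}\label{F1}
F_n(\mathbf u)=n!\,2^nC_N\,\frac{(m-xy)\Pf\cK_N^{x,y}[x,y,\mathbf u]}{(x-y)^3\prod_iP(u_i)^2\prod_{i<j}(u_i-u_j)},\qquad n+r=N-1.
\end{equation}
Together with \eqref{DF}, this proves \eqref{D11}. Corollary \ref{C_over} follows by comparing the cases $r=0$ and $r=1$ of \eqref{F1} with \eqref{AB} for $\omega^{\rm(over)}$.

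For the off-diagonal overlap we use the transposition idea of \cite{ATTZ20} and \cite[Lemma 2.2]{ABN}. Define $F_n$ for independent $x,y$ by means of the weight $\Omega(z)=P(z)^2P(\bar z)^2w^{x,y}(z)$, which is a polynomial in $x,y$. Both sides of \eqref{F1} are rational in $(x,y)$ and agree for $y=\bar x$. Hence they agree identically.

Now take $x=z_1$, $y=\bar z_2$ and $\mathbf u=(z_2,\bar z_1,z_3,\bar z_3,\dots,z_k,\bar z_k)$. Multiply \eqref{AFK} by the eigenvalue density. Apart from $\Delta_{N-2}(z_3,\dots,z_N)$, each $z_l$ with $l\ge3$ contributes the factor
\[
\Omega(z_l)\prod_{i=1,2}(u_i-z_l)(u_i-\bar z_l).
\]
The integral over $z_{k+1},\dots,z_N$ is thus $F_{N-k}(\mathbf u)$. The factor that involves only $z_1$ and $z_2$ is
\[
-|z_1-\bar z_1|^2|z_2-\bar z_2|^2|z_1-\bar z_2|^2e^{-|z_1|^2-|z_2|^2}.
\]
The corresponding part of the denominator in \eqref{F1} is
\[
(x-y)^3(u_1-u_2)P(u_1)^2P(u_2)^2=-(z_1-\bar z_2)^2|z_1-z_2|^4\,|z_1-\bar z_1|^2|z_2-\bar z_2|^2|z_1-\bar z_2|^2 .
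\]
The remaining factors cancel as in the proof of Theorem \ref{T_Pf}, and \eqref{D12} follows.
\end{proof}

\section{Large-$N$ asymptotic analysis}\label{S_asym}

\subsection{Scaling limits of the kernel}

Write $\cE(z)=e^{|z|^2/2}$. The limit $\kappa$ of $\kappa_N$ solves $(\partial_z-z)\kappa=e^{zw}$ and vanishes on the diagonal. Hence
\begin{equation}\label{kinf}
\kappa(z,w)=e^{(z^2+w^2)/2}\int_0^{z-w}e^{-t^2/2}dt .
\end{equation}
We will use
\begin{equation}\label{tails}
\sum_{j\ge n}\frac{|z|^{2j+1}}{(2j+1)!!}=\sqrt{\tfrac\pi2}\,\cE(z)\,\mathbb P\big(\gamma_{n+1/2}\le\tfrac12|z|^2\big),\qquad \sum_{j\ge n}\frac{t^j}{j!}=e^t\,\mathbb P(\gamma_n\le t).
\end{equation}
By \eqref{kappa}, \eqref{tails} and Stirling's formula, for $z,w=O(\sqrt N)$ we have
\begin{equation}\label{bounds}
\begin{aligned}
E_N(z),\quad \frac{z^{2N}}{(2N-1)!!},\quad \frac{z^{2N-1}}{(2N-2)!!}&=O(\cE(z)),\\
\kappa_N(z,w),\quad e_n(zw),\quad \sqrt N\,\frac{(zw)^{2N}}{(2N)!}&=O(\cE(z)\cE(w)).
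\end{aligned}
\end{equation}
We also use the standard limits
\begin{equation}\label{CLT}
\sqrt n\,e^{-t}t^n/n!\to\varphi(\zeta),\qquad e^{-t}e_n(t)\to\Phi(\zeta),\qquad t=n+\sqrt n\,\zeta,
\end{equation}
which are locally uniform in $\zeta\in\C$. The first is Stirling's formula. The second follows from it by integration and the central limit theorem at $\zeta=0$.

\begin{lem}\label{L_I}
In the bulk and at the edge, $\lambda_N^{-s}I_N(s)\to J(s)$ and $\lambda_N^{1-s}\widetilde I_N(s)\to J(s-1)$, locally uniformly in $s\notin\{0,1,2,\dots\}$.
\end{lem}

\begin{proof}
Substitute $\tau=\sigma/\lambda_N$. For $n=2N$ or $2N+1$, the entire function $(1-\sigma/\lambda_N)^ne^{|x|^2\sigma/\lambda_N}$ converges locally uniformly to $e^{-\sigma}$ in the bulk, and to $e^{\delta\sigma-\sigma^2/2}$ at the edge. On $[0,\lambda_N]$ it is bounded by $e^{-\sigma}$, respectively $e^{\delta_N\sigma-\sigma^2/2}$. Use dominated convergence on $[1,\lambda_N]$, and integrate the Taylor series term by term on $[0,1]$.
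\end{proof}

In the next two lemmas $\theta=\vartheta/\lambda_N$, where $\vartheta$ is a free parameter. Convergence is locally uniform in all variables.

\begin{lem}\label{L_real}
Let $x=a_N+\chi$, $y=a_N+\tilde\chi$, $z=a_N+\zeta$ and $w=a_N+\eta$, with $a_N$ as in Theorem \ref{T_corr}(a). Then
\[
e^{-(z^2+w^2)/2}\cK_N(z,w)\to\sK(\zeta,\eta),
\]
where $\sK$ is formed with $\mathsf p(\zeta)=(\zeta-\chi)(\zeta-\tilde\chi)-s$.
\end{lem}

\begin{proof}
Here $p(z)=\mathsf p(\zeta)$ and $|e^{z^2/2}|\asymp\cE(z)$. In the bulk, \eqref{tails} and Chebyshev's inequality show that $\kappa_N-\kappa$ and $e_{2N}(zw)-e^{zw}$ are $o(\cE(z)\cE(w))$. The same holds for $\theta T_N$, by \eqref{bounds} and $\sqrt N/\lambda_N\to0$. Now use \eqref{kinf}.

At the edge, \eqref{CLT} gives
\begin{gather*}
e^{-zw}e_n(zw)\to\Phi(\zeta+\eta)\quad(n=2N-1,\,2N),\qquad e^{-z^2/2}E_N(z)\to\Phi(\sqrt2\zeta),\\
\frac{z^{2N}e^{-z^2/2}}{(2N-1)!!}\to\frac{e^{-\zeta^2}}{\sqrt2},\qquad \sqrt{2N}\,\frac{(zw)^{2N}e^{-zw}}{(2N)!}\to\varphi(\zeta+\eta).
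\end{gather*}
Integrating \eqref{ODE} from $w$ to $z$ yields $e^{-(z^2+w^2)/2}\kappa_N\to\sk$, as in \cite{ABK22}. Insert these limits into \eqref{Kdef}.
\end{proof}

\begin{lem}\label{L_complex}
Let $\delta<\infty$, $v=\infty$, $y=\bar x$, $u=x-y$ and $r=|x|$. For $z=x+\zeta x/r$ and $w=y+\eta y/r$,
\[
u^{-1}e^{-r^2-r(\zeta+\eta)}\cK_N(z,w)\to\sL(\zeta,\eta).
\]
If instead $z,w$ are both within bounded distance of $x$, or both of $y$, then $\cK_N(z,w)=O(\cE(z)\cE(w))$.
\end{lem}

\begin{proof}
In this proof, ``near'' means within any fixed distance, and we omit the factors $\cE(z),\cE(w)$ from $O$-terms.

Near $x$ we have $\cE(z)\asymp\cE(x)|e^{y(z-x)}|$. So if $f$ is entire and $f=O(\alpha)$ near $x$, Cauchy's estimate gives $f'-yf=O(\alpha)$. For $c=x+O(1)$ this means that $uf=-(f'-cf)+O(\alpha)$. Apply this first with $\alpha=1$ and then with $\alpha=|u|^{-1}$. We conclude that if $f$ and $f'-cf$ are $O(1)$ near $x$, then
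\begin{equation}\label{boot}
uf=-(f'-cf)+O(u^{-1}).
\end{equation}
The same holds near $y$, with $x$ and $y$ exchanged.

We apply \eqref{boot} three times, using \eqref{bounds}.
\begin{itemize}
\item As $(\partial_z-z)E_N=-z^{2N-1}/(2N-2)!!$, we get $E_N=O(u^{-1})$ near $x$ and near $y$.
\item As $(\partial_z-w)e_n(zw)=-w(zw)^n/n!$, we get $e_n(zw)=O(u^{-1})$ for $n=2N-1,2N$, when $z$ and $w$ are near the same point.
\item By \eqref{ODE}, $u\kappa_N(z,w)=-e_{2N-1}(zw)+O(u^{-1})$ for $z$ near $x$ and $w$ near $x$ or $y$.
\end{itemize}
Since $p=O(u)$ and $\theta=O(N^{-1/2})$, these estimates give $\cK_N=O(1)$ when both arguments are near $x$. By symmetry the same is true near $y$.

For $z$ near $x$ and $w$ near $y$, we have $p(z)p(w)=-u^2\zeta\eta+O(u)$. Therefore
\[
\cK_N(z,w)=u\Big(\zeta\eta\,e_{2N-1}(zw)-s\,e_{2N}(zw)+\theta r^2\frac{(zw)^{2N}}{(2N)!}\Big)+O(1).
\]
As $zw=(r+\zeta)(r+\eta)$, the limit follows from \eqref{tails} and \eqref{bounds} in the bulk, and from \eqref{CLT} at the edge.
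\end{proof}

\begin{proof}[Proof of Theorem \ref{T_corr}]
The Pfaffian in \eqref{main} is affine in $\theta$, so
\[
\lambda_N^{-s}I_N\Pf\cK_N=\lambda_N^{-s}I_N\,\Pf\cK_N|_{\vartheta=0}+\lambda_N^{1-s}\widetilde I_N\big(\Pf\cK_N|_{\vartheta=1}-\Pf\cK_N|_{\vartheta=0}\big).
\]
By Lemma \ref{L_I}, it suffices to find the limit of the Pfaffian at fixed $\vartheta$. This gives convergence for $s\ne0,1$, and the maximum principle extends it to these two points.

Replacing $\cK_N(z,w)$ by $\phi(z)\phi(w)\cK_N(z,w)$ multiplies the Pfaffian by one factor $\phi$ for each row, primed rows included. In case (a), take $\phi(z)=e^{-z^2/2}$ and use Lemma \ref{L_real}, together with $e^{(z^2+\bar z^2)/2-|z|^2}=e^{-2(\im z)^2}$. Dividing the Pfaffian by $(\chi-\bar\chi)^4$ amounts to replacing its first four rows and columns by divided differences at the nodes $\chi,\chi,\bar\chi,\bar\chi$. By Cauchy's formula, the convergence is therefore uniform up to real $\chi$.

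In case (b), exchange the rows and columns $x'$ and $y$, which changes the sign. The points near $x$ and near $y$ then alternate. By Lemma \ref{L_complex}, the Pfaffian becomes a determinant in the limit:
\[
\Pf\cK_N=-u^{k+1}e^{2r^2}\prod_{j=2}^ke^{r^2+2r\re\zeta_j}\,\big(\det\sL+o(1)\big).
\]
To conclude, use $-u^2=|u|^2$, $(\bar z_j-z_j)u\sim|u|^2$ and $|z_j|^2=r^2+2r\re\zeta_j+|\zeta_j|^2$, together with
\[
|u|^2W_s(z_j)\to\int_0^\infty(1+X)^se^{-X|\zeta_j|^2}dX. \qedhere
\]
\end{proof}

\subsection{Limiting laws of the diagonal overlap}

\begin{proof}[Proof of Theorem \ref{T_lim}]
By the symmetries $G\mapsto-G$ and $G\mapsto\bar G$, we may assume $\re x,\im x\ge0$. For $\delta<\infty$ we apply Theorem \ref{T_corr} with $k=1$ and divide by its case $s=0$. We check below that the limit at $s=0$ is nonzero. The conditional moments then converge to a function analytic in $\re s<2$. L\'evy's theorem, applied to $\log(\cO_{1,1}/\lambda_N)$, gives convergence in law. Uniform integrability identifies the limit of the moments with $\E\,\sigma^{-s}$.

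(i) For $v=\infty$, the $2\times2$ determinant of $\sL_{\rm b}$ is $s(s-1)$. So $\lambda_N^{-s}D_s^{(N,1)}\to\frac12\Gamma(2-s)$, which corresponds to $\gamma_2$.

For $v<\infty$, take $a_N=\re x$. We evaluate the limit at $x=iv/2$, $y=\bar x$ with the kernel
\[
\cK(z,w)=p(z)p(w)\kappa(z,w)-s(z-w)e^{zw}=e^{(z^2+w^2)/2}\sK_{\rm b}(z,w).
\]
Put $u=x-y$. By \eqref{kinf}, $u\kappa(x,y)=-\rho e^{xy}$. Using $(\partial_z-z)\kappa=e^{zw}$, we find
\begin{align*}
\cK(x,\ell_x)&=s(1-s)e^{x^2},& \cK(y,\ell_y)&=s(1-s)e^{y^2},\\
\cK(x,y)&=-s\,(s\rho/u+u)\,e^{xy},& \cK(\ell_x,\ell_y)&=(1-s)u\big(1-(1-s)(1-\rho)\big)e^{xy},\\
\cK(\ell_x,y)&=s(s-1)(1-\rho)e^{xy},& \cK(x,\ell_y)&=-\cK(\ell_x,y).
\end{align*}
Since $u^2=-v^2$, this gives $\Pf\cK[x,\ell_x,y,\ell_y]=s(s-1)e^{2xy}Q(s)$, where
\[
Q(s)=s(s-1)(\rho-1+e^{-v^2})-s\rho+v^2\big(\rho+s(1-\rho)\big).
\]
Hence $\lambda_N^{-s}D_s^{(N,1)}/|x-\bar x|^2\to\Gamma(2-s)Q(s)/(2v^4)$. At $s=0$ this is $\rho/(2v^2)$, which is positive for all $v\ge0$. Comparing the values at $s=0$ and $s=2$, and the leading coefficients, we obtain
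\[
\frac{Q(s)}{Q(0)}=\pi_2+\pi_3\frac{2-s}2+\pi_4\frac{(2-s)(3-s)}6 .
\]
Therefore $\E\,\sigma^{-s}=\sum_\nu\pi_\nu\Gamma(\nu-s)/\Gamma(\nu)$, which identifies the law.

The weights $\pi_2$ and $\pi_4$ are nonnegative, because the density of $\sigma$ is nonnegative near $0$ and near $\infty$. For $\pi_3$, let $c_j=\int_0^1\big(\frac{1+t^2}2\big)^jdt$. Then $c_0=1$, $c_j\ge\frac1{j+1}$ and $(2j+1)c_j=1+jc_{j-1}$. Expanding $e^{v^2}\rho=\sum_jc_jv^{2j+2}/j!$ gives
\[
v^2\rho\,e^{v^2}\pi_3=4\sum_{j\ge2}(j-1)\Big(c_j-\frac1{j+1}\Big)\frac{v^{2j+2}}{j!}\ge0 .
\]

(ii) The proof of Lemma \ref{L_real} shows that
\[
\frac{R_{N,1}(x)}{|x-\bar x|^2}\to\frac{e^{-v^2/2}\,\sk(\chi,\bar\chi)}{2(\chi-\bar\chi)} .
\]
It remains to see that this is nonzero. By \eqref{AB}, $\kappa_N(z,\bar w)/(z-\bar w)$ is a positive semidefinite kernel, and hence so is $\sk(\zeta,\bar\eta)/(\zeta-\bar\eta)$. If the latter vanished at $\zeta=\eta=\chi$, the Cauchy--Schwarz inequality would give $\sk(\cdot,\bar\chi)\equiv0$. This is false, because $\partial_\zeta\sk(\zeta,\bar\chi)\sim e^{-(\zeta-\bar\chi)^2/2}$ as $\zeta\to-\infty$.

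(iii) The $2\times2$ determinant of $\sL_{\rm e}$ equals
\[
(\vartheta\varphi-s\Phi)\big((1-s)\Phi-s\delta\varphi+\vartheta\delta^2\varphi\big)-\varphi^2(s-\vartheta\delta)^2 .
\]
Integration by parts gives $sJ(s)=\delta J(s-1)-J(s-2)$. Thus
\[
2\lambda_N^{-s}D_s^{(N,1)}\to s(s-1)J(s)\Phi^2+(1-s)J(s-1)\varphi\Phi+sJ(s-2)(\varphi^2-\delta\varphi\Phi).
\]
Since $J(s)\sim-1/s$ and $J(-1)=(1-\Phi)/\varphi$, the value at $s=0$ is $\Phi>0$. We now invert the Mellin transform as in the proof of Theorem \ref{T_law}. That is, we replace $J(s-j)$ by $\sigma^je^{\delta\sigma-\sigma^2/2}$ and $s$ by $\sigma\partial_\sigma$, and divide by $\sigma\Phi$. This gives the stated density.

Finally let $\delta=+\infty$, and put $T=(|x|^2(1-\tau)-2N)/\sqrt{2N}$. By Theorem \ref{T_law}, $T$ has a density $q_N(t)f_N(t)\mathbf 1_{t<\delta_N}$. Here $f_N$ is the density of $(\gamma_{2N-2}-2N)/\sqrt{2N}$, and $q_N$ is a polynomial of degree at most $7$. For large $N$, $f_N$ is uniformly bounded below on $[-1,1]$, so $\int_{-1}^1|q_N|$ is bounded. Hence $|q_N(t)|\le C(1+|t|)^7$. The moments of $f_N$ are bounded in $N$, so $T$ is tight. It follows that $\tau/(1-2N/|x|^2)=1-T/\delta_N\to1$ in probability.
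\end{proof}

\subsection{Asymptotics of the mean off-diagonal overlap}

\begin{proof}[Proof of Theorem \ref{T_off}]
For (a), note that $(2N+1-z_1\bar z_2)/\lambda_N\to c$. Apply Lemma \ref{L_real} to \eqref{D12} with $\chi=\zeta_1$ and $\tilde\chi=\bar\zeta_2$, using again that the Pfaffian is affine in $\theta$.

For (b), we measure each entry of the Pfaffian in units of $\cE(z)\cE(w)$. In these units all entries grow at most polynomially in $N$. By \eqref{tails} and Stirling's formula, $\cK_N^{z_1,\bar z_2}$ differs by an exponentially small error from
\[
\cK(z,w)=p(z)p(w)\kappa(z,w)-(z-w)e^{zw}.
\]
Formula \eqref{kinf} can be written as $\kappa=(z-w)\int_0^1e^{(1-t^2)(z^2+w^2)/2+t^2zw}dt$. Hence
\[
\frac{|\kappa(z,w)|}{\cE(z)\cE(w)}\le|z-w|\max\big(e^{-|z-\bar w|^2/2},\,e^{-(\im z)^2-(\im w)^2}\big).
\]
Put $d=z_1-z_2$ and $h=z_1-\bar z_2$, so that $|h|\asymp\sqrt N$. The last bound shows that $\cK(z_1,z_2)\cK(\bar z_2,\bar z_1)$ is exponentially small. It also shows that $\cK(z_1,\bar z_2)\cK(z_2,\bar z_1)$ is smaller than any power of $N$ if $|d|\ge N^{1/4}$.

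In all the remaining entries, $|z-w|\asymp\sqrt N$ and $\arg(z-w)=\pm\pi/2+o(1)$. The asymptotics of the error function then give $\kappa=e^{zw}\big(-(z-w)^{-1}+O(N^{-3/2})\big)$. We also have
\[
p(z_1)=p(\bar z_2)=-1,\qquad p(z_2)=-1-d(z_2-\bar z_2),\qquad p(\bar z_1)=-1-\bar d(z_1-\bar z_1).
\]
Therefore
\[
\cK(z_1,\bar z_1)=e^{|z_1|^2}\big(-h+O(N^{-1/2})\big),\qquad \cK(\bar z_2,z_2)=e^{|z_2|^2}\big(h+O(N^{-1/2})\big),
\]
and, for $|d|\le N^{1/4}$,
\[
\cK(z_1,\bar z_2)=e^{z_1\bar z_2}\big(-h+O(1)\big),\qquad \cK(z_2,\bar z_1)=e^{z_2\bar z_1}\big(-h(1+|d|^2)+O(1+|d|^3)\big).
\]
Altogether,
\[
e^{-|z_1|^2-|z_2|^2}\Pf\cK_N^{z_1,\bar z_2}[z_1,\bar z_2,z_2,\bar z_1]=-h^2\big(1-(1+|d|^2)e^{-|d|^2}+O(N^{-1/2})\big).
\]
Substituting this into \eqref{D12} completes the proof.
\end{proof}

\end{document}
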